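# Exact second order behavior of robust estimators of scatter. Application to largest eigenvalue detection for elliptical signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat C_N(\rho)$ be the robust-shrinkage estimator of scatter built on $n$ complex elliptical vectors of size $N$, with $N/n\to c$. Its bilinear forms are known to lie within $o(N^{-1+\varepsilon})$ of those of a regularized Wishart matrix $\hat S_N(\rho)$. The exact order of the difference is shown to be $N^{-1}$, and its law is identified as an explicit bias plus a Gaussian term. The test vectors may depend on $\hat S_N(\rho)$, and Tyler's estimator ($\rho=0$) is included. The comparison is then extended inside the spectrum: every eigenvalue of $\hat C_N(\rho)$ is within $N^{-1+\varepsilon}$ of the corresponding eigenvalue of $\hat S_N(\rho)$. This gives the Tracy–Widom law for these estimators and the asymptotic false alarm rate of a robust largest eigenvalue detector.

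## 1. Introduction

Robust estimators of scatter are defined by implicit equations, and their large dimensional theory proceeds by comparing them with explicit random matrices. Couillet, Pascal and Silverstein (2015) did this for Maronna's estimators, and Zhang, Cheng and Singer (2016) for the estimator of Tyler (1987). Couillet and McKay (2014) treated the shrinkage estimator of Pascal, Chitour and Quek (2014), which solves

$$\hat C_N(\rho)=(1-\rho)\frac1n\sum_{i=1}^n\frac{x_ix_i^*}{\frac1Nx_i^*\hat C_N^{-1}(\rho)x_i}+\rho I_N. \tag{1}$$

They proved that $\|\hat C_N(\rho)-\hat S_N(\rho)\|\to0$ for a regularized Wishart matrix $\hat S_N(\rho)$. Non-asymptotic bounds of order $N^{-1/2}$, up to logarithms, were obtained by Goes, Lerman and Nadler (2020) and, beyond elliptical data, by Romanov, Kur and Nadler (2023). Lau and Ramachandran (2025) gave optimal bounds on the distance from Tyler's estimator to the population scatter matrix.

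Less is known at second order. For fixed $N$, Drašković and Pascal (2018) found the limiting law of the difference between an M-estimator and the associated Wishart matrix. For $N/n\to c$, Elmerraji, Spall and Díaz (2026) use a central limit theorem for linear spectral statistics of the unregularized Tyler estimator (their reference [13], which we know only through their account). The closest work to ours is that of Couillet, Kammoun and Pascal (2016), hereafter CKP. Their main theorem states that, for deterministic unit vectors $a,b$, $k\in\mathbb Z$ and $\varepsilon>0$,

$$\sup_\rho N^{1-\varepsilon}\left|a^*\hat C_N^k(\rho)b-a^*\hat S_N^k(\rho)b\right|\xrightarrow{\rm a.s.}0, \tag{2}$$

where $\rho$ stays away from $\max\{0,1-c^{-1}\}$.

The bound (2) gives neither the exact order nor the law of the error. It also gives no access to individual eigenvalues. For these, the norm bounds yield errors of order $N^{-1/2}$, larger than the edge fluctuations of order $N^{-2/3}$. Zhang, Cheng and Singer (2016) list the law of the top eigenvalue, in the null and spiked models, as an open direction.

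This article has two aims. First, in the data model of CKP, we replace (2) by an expansion with a Gaussian term of order $N^{-1}$ and a remainder $o(N^{-5/4+\varepsilon})$, and we extend (2) to resolvents at distance $N^{-1+\varepsilon}$ from the spectrum. Second, we apply this to detection, which answers the top eigenvalue question for complex data.

The proofs condition on the Wishart matrix, so that $\hat C_N(\rho)$ becomes a function of one Haar unitary matrix. Linearizing the equation for the weights around equal weights is an idea of Zhang, Cheng and Singer (2016), who also use the Haar law of the singular vectors. The normal approximation follows the eigenfunction method of Meckes (2009). We do not treat real data or data without rotational invariance.

Section 2 states the results and Section 3 proves them. Two lemmas on Haar matrices are proved in the appendix.

*Notations:* $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ the Frobenius norm. Eigenvalues $\lambda_k(\cdot)$ are in decreasing order. The vector $\operatorname{diag}A$ is the diagonal of $A$, $\operatorname{Diag}(e)$ is the diagonal matrix with diagonal $e$, and $\mathbf 1$ is the all-ones vector. For $n\times n$ matrices, $\langle A\rangle=\frac1n\operatorname{tr}A$. Finally, $\imath=\sqrt{-1}$.

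## 2. Main Results

Throughout, $c_N=N/n\to c\in(0,\infty)$.

**Assumption 1 (Data vectors).** For $1\le i\le n$, $x_i=\sqrt{\tau_i}\,z_i$ with $z_i=C_N^{1/2}w_i$, where

- the $w_i\in\mathbb C^N$ are independent standard complex Gaussian vectors;
- $C_N$ is positive definite, $\frac1N\operatorname{tr}C_N=1$, $\sup_N\|C_N\|<\infty$, and the empirical spectral law $\nu_N$ of $C_N$ converges weakly to $\nu$;
- the $\tau_i>0$ are arbitrary.

The parameter $\rho$ ranges over a set $\mathcal R$ of one of two kinds.

- $\mathcal R=[\kappa+\max\{\nu(\{0\}),1-c^{-1}\},1]$ for a small $\kappa>0$. This is the range of CKP when $\nu(\{0\})=0$. The term $\nu(\{0\})$ keeps $\gamma_N$ below away from zero, which their proof also uses.
- $\mathcal R=[0,1]$, provided that $c<1$ and $\inf_N\lambda_N(C_N)>0$.

For $\rho>0$, (1) has a unique positive definite solution (Pascal, Chitour and Quek, 2014), and this solution satisfies $\operatorname{tr}\hat C_N^{-1}=N$. For $\rho=0$ the solution is unique up to scale (Tyler, 1987; Pascal et al., 2008), and we fix the scale by the same identity. We often omit the argument $\rho$.

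### 2.1. Theoretical Results

Put

$$W=\frac1n\sum_{i=1}^nz_iz_i^*,\qquad \ell=(1-\rho)c_N,\qquad \psi_\rho(x)=\frac{x-1}{(1-\rho)x+\rho}.$$

Let $\gamma_N>0$ solve $\operatorname{tr}\psi_\rho(C_N/\gamma_N)=0$. The matrix in (2) is

$$\hat S_N=(1-\rho)s_NW+\rho I_N,\qquad s_N=\frac1{\gamma_N(1-\ell)}.$$

Our expansion also involves an empirical version of $s_N$. Let $\hat s>0$ solve $\operatorname{tr}\psi_\rho(\hat sW)=0$, and define

$$\zeta=n\left(1-\frac{s_N}{\hat s}\right),\qquad L=(1-\rho)\hat sW,\qquad \check S=L+\rho I_N,\qquad \mathsf T=\frac{\hat s}{c_N}W\check S^{-1},$$

$$\sigma^2=\frac{\frac1n\operatorname{tr}\mathsf T^2-1}{(1-\ell)^2},\qquad \omega=\frac{\operatorname{tr}W\check S^{-2}\mathsf T}{\operatorname{tr}W\check S^{-2}},\qquad \mathsf M=(\zeta+\ell\sigma^2)I_N+\frac{\omega I_N-\mathsf T}{1-\ell}.$$

Let $f$ be holomorphic on a neighborhood of $(0,\infty)$, for instance $f(x)=x^k$. With $G(z)=(zI_N-\check S)^{-1}$ and a contour around the spectrum of $\check S$, set

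$$\mathsf B_f=\frac1{2\pi\imath}\oint f(z)\,LG(z)^2\left[\mathsf M+\frac{\sigma^2}n\operatorname{tr}(LG(z))\,I_N\right]dz,$$

$$\mathsf V_f=\frac1{2\pi\imath}\oint f(z)\,L^{1/2}G(z)\,ba^*\,G(z)L^{1/2}\,dz.$$

**Theorem 1 (Exact fluctuations of bilinear forms).** *Let $a,b$ be unit vectors that are deterministic or measurable functions of $W$. There are random variables $\xi_N(\rho)$ with the following properties.*

*(i) For every $\varepsilon>0$,*

$$\sup_{\rho\in\mathcal R}N^{\frac14-\varepsilon}\left|n\,a^*\big[f(\hat C_N)-f(\hat S_N)\big]b-a^*\mathsf B_fb-\xi_N(\rho)\right|\xrightarrow{\rm a.s.}0.$$

*(ii) Given $W$, $\xi_N(\rho)$ is asymptotically centered Gaussian: for every $w\in\mathbb C$,*

$$\sup_{\rho\in\mathcal R}\left|\mathbb E\big[e^{\imath\Re(w\xi_N)}\mid W\big]-\exp\left(-\frac{\sigma^2}4\Big[|w|^2\operatorname{tr}\mathsf V_f\mathsf V_f^*+\Re\big(w^2\operatorname{tr}\mathsf V_f^2\big)\Big]\right)\right|\xrightarrow{\rm a.s.}0.$$

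*(iii) The sequence $\sup_{\rho\in\mathcal R}N\,|a^*[f(\hat C_N)-f(\hat S_N)]b|$ is tight.*

The variable $\zeta$ in the bias is itself asymptotically centered Gaussian (Lemma 1). For $f(x)=1/x$, the case used in array processing, the bias and the asymptotic conditional variance are

$$-a^*L\check S^{-2}\left(\zeta I_N+\frac{\omega I_N-\mathsf T}{1-\ell}\right)b\qquad\text{and}\qquad \sigma^2\,(a^*L\check S^{-2}a)(b^*L\check S^{-2}b).$$

For Tyler's estimator, $\mathsf T=\omega I_N$ and $\sigma^2=1/(c_N(1-c_N))$.

The proof also gives a trace formula, for which we claim no novelty at $\rho=0$:

$$\sup_{\rho\in\mathcal R}\left|\operatorname{tr}f(\hat C_N)-\operatorname{tr}f(\hat S_N)-\tfrac1n\operatorname{tr}\mathsf B_f\right|\xrightarrow{\rm a.s.}0. \tag{3}$$

No other approximation built from $W$ can improve on the order $N^{-1}$.

**Corollary 1 (Optimality).** *Fix $\rho\in\mathcal R$ with $\rho<1$.*

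*(i) Let $k\ne0$, and let $a,b$ be deterministic unit vectors with $\liminf_N(a^*C_Na)(b^*C_Nb)>0$. There are no measurable functions $h_N$ such that $N(a^*\hat C_N^kb-h_N(W))\to0$ in probability.*

*(ii) $\sqrt N\,\|\hat C_N-\hat S_N\|\to\infty$ almost surely.*

Part (ii) confirms the belief of CKP that the norm convergence does not reach the rate $N^{-1/2}$. Nevertheless, the eigenvalues of the two matrices are much closer than this.

**Theorem 2 (Local comparison).** *Let $a,b$ be as in Theorem 1 and let $\varepsilon>0$. Almost surely, for all large $N$ and all $\rho\in\mathcal R$,*

$$\max_{1\le k\le N}\big|\lambda_k(\hat C_N)-\lambda_k(\hat S_N)\big|\le N^{-1+\varepsilon}, \tag{4}$$

*and, for all $z$ with $|z|\le1/\varepsilon$ and $\Im z\ge N^{-1+\varepsilon}$,*

$$\left|a^*\big[(\hat C_N-z)^{-1}-(\hat S_N-z)^{-1}\big]b\right|\le N^{-1+\varepsilon}\,\|(\hat S_N-z)^{-1}a\|\,\|(\hat S_N-z)^{-1}b\|. \tag{5}$$

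No regularity of the limiting spectrum is required. In particular, $C_N$ may have spikes.

### 2.2. Application to Signal Detection

Suppose that an array observes $x_1,\dots,x_n$ with unknown $\tau_i$ and

$$C_N=\frac{I_N+\alpha_Npp^*}{1+\alpha_N/N},$$

where $p$ is an unknown unit vector and $\alpha_N\ge0$ is bounded. We test $\mathcal H_0:\alpha_N=0$ against $\mathcal H_1:\alpha_N>0$. If the $\tau_i$ were known, one could use $\lambda_1(W)$. We use instead

$$\mathcal T_N(\rho)=\frac{1-\ell}{1-\rho}\left(\lambda_1(\hat C_N(\rho))-\rho\right),\qquad \rho\in\mathcal R'=\mathcal R\cap[0,1-\kappa].$$

**Corollary 2 (Asymptotic detector performance).** *Under both hypotheses and for every $\varepsilon>0$,*

$$\sup_{\rho\in\mathcal R'}N^{1-\varepsilon}\,|\mathcal T_N(\rho)-\lambda_1(W)|\xrightarrow{\rm a.s.}0.$$

*Under $\mathcal H_0$, for any possibly data-dependent $\hat\rho_N\in\mathcal R'$ and any $x\in\mathbb R$,*

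$$P\left(\mathcal T_N(\hat\rho_N)>(1+\sqrt{c_N})^2+x\,n^{-2/3}(1+\sqrt{c_N})(1+c_N^{-1/2})^{1/3}\right)\to1-F_2(x),$$

*where $F_2$ is the complex Tracy–Widom distribution function.*

Under $\mathcal H_1$, every limit law of $\lambda_1(W)$ at scale $N^{-2/3}$ or $N^{-1/2}$ therefore holds for $\mathcal T_N$. This includes the subcritical, critical and supercritical laws of Baik, Ben Arous and Péché (2005).

## 3. Proof

We prove in turn Theorem 1, Theorem 2, Corollary 2 and Corollary 1, after introducing notations and two preliminary lemmas.

Fix $\varepsilon_0>0$, small compared with $\varepsilon$, and put $\varphi=n^{\varepsilon_0}$. The letter $K$ denotes constants. We write $\tilde O(y)$ for a quantity whose norm is at most $\varphi^Cy$ for large $n$, with $C$ an absolute constant. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-q})$ for every $q$, uniformly in the deterministic parameters.

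All quantities below are Lipschitz in $\rho$ and $z$ with constants polynomial in $n$; for the weights this is part of Proposition 1. By a union bound on a grid, estimates that hold w.o.p. for each $(\rho,z)$ thus hold simultaneously for all $(\rho,z)$. Almost sure statements then follow from the Borel–Cantelli lemma. The variables whose expectations we take are polynomially bounded, so exceptional events contribute negligibly.

Write $X=n^{-1/2}[z_1,\dots,z_n]$, so that $W=XX^*$.

**Lemma 1.** *Almost surely, for all large $N$ and all $\rho\in\mathcal R$:*

*(a) $\|W\|$, $N/\operatorname{tr}W$, $\hat s^{\pm1}$, $s_N^{\pm1}$, $\|\check S^{-1}\|$, $(1-\ell)^{-1}$ and $\sigma^{-1}$ are at most $K$;*

*(b) $|\zeta|\le\varphi$;*

*(c) $\#\{k:|\lambda_k(X^*X)-y|\le\vartheta y\}\le\varphi^4n\vartheta$ for all $y\in[1/n,n]$ and $\vartheta\in[1/n,1]$.*

*Moreover, $\sup_\rho|\zeta|$ is tight and, for fixed $\rho$, $\zeta$ converges in law to a centered Gaussian variable.*

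*Proof.* We use the following classical facts (Bai and Silverstein, 2010; Silverstein and Choi, 1995). Let $\mu_N$ be the Marčenko–Pastur law with parameters $(c_N,\nu_N)$. Both $\mu_N$ and, almost surely, the spectral law of $W$ converge to a law $\mu$ with mean one and $\mu(\{0\})=\max\{\nu(\{0\}),1-c^{-1}\}$. Their supports eventually lie in a fixed compact interval, which excludes $0$ when $\mathcal R=[0,1]$.

(a) The function $s\mapsto\int\psi_\rho(sx)\mu(dx)$ is increasing and negative for small $s$. It is positive for large $s$, because either $\rho>\mu(\{0\})$ or $0\notin\operatorname{supp}\mu$. By compactness of $\mathcal R$ and uniform convergence, the corresponding roots for $W$ and for $\mu_N$ lie in $[1/K,K]$.

The root for $W$ is $\hat s$. We check that the root for $\mu_N$ is $s_N$. For $z<0$, the Marčenko–Pastur equation says that $c_N\int\frac x{x-z}\mu_N(dx)=1+zm$, where $m$ is the unique positive solution of

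$$1+zm=c_N\int\frac{tm}{1+tm}\nu_N(dt).$$

For $0<\rho<1$ and $z=-\rho/((1-\rho)s_N)$, the value $m=(1-\rho)/(\rho\gamma_N)$ makes both sides equal to $\ell$. Since $x/((1-\rho)x+\rho)=1+\rho\psi_\rho(x)$, this gives $\int\psi_\rho(s_Nx)\mu_N(dx)=0$. The endpoints follow by continuity.

The other bounds are now immediate, except the one on $\sigma^{-1}$. The number $(1-\ell)^2\sigma^2$ is the variance, under the spectral law of $X^*X$, of the function $x\mapsto\hat sx/(c_N((1-\rho)\hat sx+\rho))$, taken to be $0$ at $0$. If $\rho\ge\kappa$, this function has derivative at least $1/K$ on $[0,\|W\|]$, and the variance of the spectral law tends to $c\int t^2\nu(dt)>0$. If $c<1$, we use instead $\frac1n\operatorname{tr}\mathsf T=1$, which gives $\frac1n\operatorname{tr}\mathsf T^2\ge1/c_N$.

(b) Bai and Silverstein (2004, Theorem 1.1 and Lemma 1.1) show that, for complex Gaussian data, $\operatorname{tr}g(W)-N\int g\,d\mu_N$ is asymptotically centered Gaussian for $g$ holomorphic near the above interval. Its supremum over a uniformly bounded family of such $g$ is tight. Hence $\Theta=\sup_\rho|\operatorname{tr}\psi_\rho(s_NW)|$ is tight.

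Extend each function $x\mapsto\psi_\rho(s_Nx)$ by constants outside the interval. By the Hoffman–Wielandt inequality for singular values, $\Theta$ becomes a $K$-Lipschitz function of $(w_1,\dots,w_n)$ with bounded median. Gaussian concentration gives $\Theta=O(\sqrt{\log N})$ almost surely. Finally, for some $\bar s$ between $\hat s$ and $s_N$,

$$\operatorname{tr}\psi_\rho(s_NW)=(s_N-\hat s)\operatorname{tr}W\psi_\rho'(\bar sW),$$

and $\frac1N\operatorname{tr}W\psi_\rho'(\bar sW)$ is bounded below and has a deterministic limit. All claims on $\zeta$ follow.

(c) This is a variant of the usual upper bound on the local eigenvalue density (Erdős, Schlein and Yau, 2009). We may assume that $C_N=\operatorname{Diag}(t_1,\dots,t_N)$. Then $X^*X=\frac1n\sum_jt_jg_jg_j^*$ with independent standard Gaussian $g_j\in\mathbb C^n$. Let $\vartheta\ge\varphi^3/n$, $z=y(1+\imath\vartheta)$, and

$$m=\langle(X^*X-z)^{-1}\rangle,\qquad m_j=\tfrac1ng_j^*\big(X^*X-\tfrac{t_j}ng_jg_j^*-z\big)^{-1}g_j.$$

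The Sherman–Morrison formula gives

$$|1+zm|=\left|\frac1n\sum_j\frac{t_jm_j}{1+t_jm_j}\right|\le c_N\max_j\frac{|m_j|}{\Im m_j}.$$

By concentration of Gaussian quadratic forms and the rank-one perturbation bound, w.o.p.

$$|m_j-m|\le\varphi\left(\sqrt{\frac{\Im m}{ny\vartheta}}+\frac1{ny\vartheta}\right).$$

If $y\Im m\ge1$, the right side is at most $\frac12\Im m$. Then $y|m|\le1+3c_N|m|/\Im m$, so $y\Im m\le1+3c_N$ in all cases. The count in (c) is at most $2ny\vartheta\,\Im m\le Kn\vartheta$. A grid in $(y,\vartheta)$ and monotonicity in $\vartheta$ finish the proof. ∎

Choose an $N\times n$ matrix $Y$, measurable in $W$, such that $YY^*=W$ and $\Lambda=Y^*Y$ is diagonal. The law of $X$ is invariant under right multiplication by unitary matrices. After enlarging the probability space, we may therefore write

$$X=YU^*,$$

where $U$ is Haar distributed on the $n\times n$ unitary group and independent of $W$.

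From now on we condition on a matrix $W$ satisfying Lemma 1(a)–(c). Only $U$ is random, and $a,b$ are deterministic.

Call a matrix *admissible* if it is deterministic, real, diagonal, $n\times n$ and of norm at most $K$. Write $A^U=UAU^*$ and $d(A)=\operatorname{diag}A^U-\langle A\rangle\mathbf 1$. Put $\hat t=(1-\rho)\hat s$ and

$$T=\frac{\hat s}{c_N}Y^*\check S^{-1}Y,\qquad \Omega=\frac{Y^*\check S^{-2}Y}{\langle Y^*\check S^{-2}Y\rangle},\qquad A_0=\frac{I-T}{1-\ell},\qquad \theta=\langle T^2\rangle-1.$$

These three matrices are admissible. By the implicit function theorem for $\hat s$, so are their derivatives in $\rho$. We have

$$\langle T\rangle=\langle\Omega\rangle=1,\qquad\langle A_0\rangle=0,\qquad\langle A_0^2\rangle=\sigma^2.$$

Since $T(I-\ell T)=\rho\frac{\hat s}{c_N}Y^*\check S^{-2}Y$, taking normalized traces shows that

$$T(I-\ell T)=(1-\ell-\ell\theta)\,\Omega. \tag{6}$$

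Lipschitz constants on the unitary group refer to $\|\cdot\|_F$.

**Lemma 2.** *If $F$ is $\lambda$-Lipschitz on a set $\mathcal A$ with $P(\mathcal A)\ge1/2$, then*

$$P\left(\mathcal A\cap\big\{|F-\mathbb E[F\mid\mathcal A]|>t\lambda n^{-1/2}\big\}\right)\le Ke^{-t^2/K}.$$

*Proof.* When $\mathcal A$ is the whole group, this is Corollary 17 of Meckes and Meckes (2013). In general, extend the real and imaginary parts of $F|_{\mathcal A}$ to $\lambda$-Lipschitz functions on the group. By the first case, the mean of an extension and its conditional mean on $\mathcal A$ differ by at most $K\lambda n^{-1/2}$. ∎

In particular, for a deterministic unit vector $u$ and an admissible $A$, w.o.p.

$$\|Uu\|_\infty=\tilde O(n^{-1/2}),\qquad A^U_{ij}=\langle A\rangle1_{i=j}+\tilde O(n^{-1/2}). \tag{7}$$

### 3.1. Bilinear form expansion

We first write $\hat C_N=\check S+\hat t\,YEY^*$, where $E$ is the diagonal matrix of weight corrections conjugated by $U$. We then expand the bilinear forms of $E$ and insert the result in a resolvent expansion. We need two lemmas, proved in the appendix.

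**Lemma 3.** *Let $A,A'$ be admissible, let $\varkappa=\langle AA'\rangle-\langle A\rangle\langle A'\rangle$, and let $H(A,A')$ be the matrix with entries $A^U_{ij}(A')^U_{ji}$. Then w.o.p.*

$$H(A,A')=\langle A\rangle\langle A'\rangle I+\frac\varkappa n\mathbf 1\mathbf 1^{\sf T}+\Xi,\qquad d(A)^{\sf T}d(A')=\varkappa+\tilde O(n^{-1/2}),$$

*where $\|\Xi\|=\tilde O(n^{-1/4})$ and every row of $\Xi$ has norm $\tilde O(n^{-1/2})$.*

For Hermitian $A$, let $\Delta(A)=U^*\operatorname{Diag}(\operatorname{diag}A^U)U$. For traceless $A$, let $\Gamma(A)=n\big(\Delta(A)-\frac A{n+1}\big)$.

**Lemma 4.** *Let $A$ be admissible and traceless, and let $B$ be deterministic and Hermitian with nuclear norm at most $K$. Put $\xi=\operatorname{tr}B\Gamma(A)$ and $\varsigma^2=\langle A^2\rangle\operatorname{tr}B^2$. Then $\xi=\tilde O(1)$ w.o.p., and*

$$\mathbb E\xi=0,\qquad\mathbb E\xi^2=\varsigma^2+\tilde O(n^{-1/4}),\qquad\mathbb Ee^{\imath t\xi}=e^{-\varsigma^2t^2/2}+t^2\,\tilde O(n^{-1/4}).$$

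Write $d=d(A_0)$, so that $(1-\ell)d_i=1-\frac{\hat s}Nz_i^*\check S^{-1}z_i$. The next proposition shows that $d$ approximates the weight corrections, with a remainder that varies slowly with $U$.

**Proposition 1.** *There are a set $\mathcal G$ of overwhelming probability and a map $e:\mathcal G\to\mathbb R^n$, both invariant under right multiplication of $U$ by diagonal unitary matrices, such that on $\mathcal G$*

$$\hat C_N=\check S+\hat t\,YEY^*,\qquad E=U^*DU,\qquad D=\operatorname{Diag}(e). \tag{8}$$

*The vector $e$ is Lipschitz in $\rho$ with a polynomial constant. With $r=e-d$, and primes denoting values at $U'$:*

*(a) $\|e\|_\infty=\tilde O(n^{-1/2})$ and $\|r\|=\tilde O(n^{-1/4})$;*

*(b) on $\mathcal G$, $e$ is $\tilde O(1)$-Lipschitz and $r$ is $\tilde O(n^{-1/4})$-Lipschitz;*

*(c) if $U'$ is $U$ with two given columns exchanged, then w.o.p. $\|e-e'\|=\tilde O(n^{-1/2})$ and $\|r-r'\|=\tilde O(n^{-3/4})$;*

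*(d) $\operatorname{tr}\Omega E=\ell\operatorname{tr}\Omega ETE+\tilde O(n^{-1/2})$.*

*Proof. The equation.* Let $e\in\mathbb R^n$ with $\|e\|_\infty\le1/2$, and let $D=\operatorname{Diag}(e)$. Put

$$P=\ell T^U=\hat tX^*\check S^{-1}X,\qquad J=D(I+PD)^{-1},\qquad C_e=\check S+\hat tXDX^*.$$

Then $0\preceq P\preceq I$, the matrix $J$ is Hermitian, $J=D-DPJ$, and $C_e\succeq\check S/2$. Woodbury's identity reads $C_e^{-1}=\check S^{-1}-\hat t\check S^{-1}XJX^*\check S^{-1}$. Hence

$$(I+D)\frac{\hat s}{c_N}X^*C_e^{-1}X=T^U+(I-P)JT^U. \tag{9}$$

The diagonal of (9) is real. If it equals $\mathbf 1$, then $C_e$ solves (1). Moreover $\operatorname{tr}\check S^{-1}=N$, so $\operatorname{tr}C_e^{-1}=N$ whenever $\langle J\Omega^U\rangle=0$. We combine the two conditions by setting

$$\Phi_U(e)=\operatorname{diag}\big((I-P)JT^U\big)+\ell\theta\,\langle J\Omega^U\rangle\mathbf 1.$$

Suppose that $\Phi_U(e)=(1-\ell)d=\mathbf 1-\operatorname{diag}T^U$. Averaging the coordinates and using (6) gives $(1-\ell)\langle J\Omega^U\rangle=0$. Both conditions then hold, so $C_e=\hat C_N$ by uniqueness, including at $\rho=0$.

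*Its solution.* The linear part of $\Phi_U$ is $H(I-\ell T,T)+\frac{\ell\theta}n\mathbf 1(\operatorname{diag}\Omega^U)^{\sf T}$. Lemma 3 applies with $\varkappa=-\ell\theta$, and by (7) the two rank-one terms cancel to leading order. The equation therefore takes the form

$$e=d+\mathcal N_U(e),\qquad \mathcal N_U(e)=e-\frac{\Phi_U(e)}{1-\ell}=\Xi_0e+\mathcal N^{(2)}(e),$$

where $\Xi_0$ obeys the bounds of Lemma 3. Since $J-D=-DPJ$, we have $\|\mathcal N^{(2)}(e)\|_\infty\le K\|e\|_\infty^2$. Also, $\mathcal N^{(2)}$ is $K\delta$-Lipschitz for the Euclidean norm on $\{\|e\|_\infty\le\delta\}$, for $\delta\le1/2$.

Let $\varphi_1$ be a suitable power of $\varphi$. Let $\mathcal G$ be the set where, for all $\rho$, $\|\Xi_0\|\le\varphi_1n^{-1/4}$, and both $\|d\|_\infty$ and the row norms of $\Xi_0$ are at most $\varphi_1n^{-1/2}$. On $\mathcal G$, the map $e\mapsto d+\mathcal N_U(e)$ sends the set

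$$\{e:\ \|e\|\le2\varphi_1,\ \|e\|_\infty\le4\varphi_1^2n^{-1/2}\}$$

into itself and is $\tilde O(n^{-1/4})$-Lipschitz there. Its fixed point gives (8) and (a), and inherits the Lipschitz dependence of the map on $\rho$. The construction involves $U$ only through $T^U$ and $\Omega^U$, which proves the invariance. Expanding $J=D-DPD+\tilde O(n^{-3/2})$ in $\operatorname{tr}J\Omega^U=0$ gives (d).

*Its stability.* For $U,U'\in\mathcal G$, we have $r=\mathcal N_U(e)$ and $\|e-e'\|\le\|d-d'\|+\|r-r'\|$. The contraction property gives

$$\|r-r'\|\le K\|\Phi_U(e)-\Phi_{U'}(e)\|+\tilde O(n^{-1/4})\|d-d'\|. \tag{10}$$

For admissible $A$, $\|A^U-A^{U'}\|_F\le K\|U-U'\|_F$. At fixed $e$, we have $J-J'=J(P'-P)J'$ and $\|J\|,\|J'\|=\tilde O(n^{-1/2})$. The first term of (10) is thus $\tilde O(n^{-1/2})\|U-U'\|_F$, which proves (b).

If the columns $U_k$ and $U_l$ are exchanged, then

$$A^U-A^{U'}=(A_{kk}-A_{ll})(U_kU_k^*-U_lU_l^*). \tag{11}$$

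For any matrix $Z$, the vectors $\operatorname{diag}(U_kU_k^*Z)$, $\operatorname{diag}(ZU_kU_k^*)$ and $\langle ZU_kU_k^*\rangle\mathbf 1$ have norm at most $\|U_k\|_\infty\|Z\|$. Also $\|J-J'\|_F=\tilde O(n^{-1})$. By (7), $\|d-d'\|=\tilde O(n^{-1/2})$ and the first term of (10) is $\tilde O(n^{-1})$. This proves (c). ∎

Outside $\mathcal G$, set $e=0$. Define

$$M=(\ell\sigma^2-\langle\Omega A_0\rangle)I+A_0=\ell\sigma^2I+\frac{\omega I-T}{1-\ell}.$$

**Proposition 2.** *For admissible $A,A'$ and deterministic unit vectors $u,v\in\mathbb C^n$, the following hold w.o.p., each up to an error $\tilde O(n^{-1/4})$:*

$$\operatorname{tr}AEA'E=\sigma^2\langle A\rangle\langle A'\rangle,\qquad \operatorname{tr}AE=\langle AM\rangle, \tag{12}$$

$$n\,u^*Ev=u^*\big(M+\Gamma(A_0)\big)v, \tag{13}$$

$$n\,u^*EAEv=\sigma^2\langle A\rangle\,u^*v. \tag{14}$$

*In particular, $u^*Ev=\tilde O(n^{-1})$ w.o.p.*

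*Proof. Traces.* By Lemma 3 and Proposition 1(a), $\|e\|^2=\sigma^2+\tilde O(n^{-1/4})$ and $\mathbf 1^{\sf T}e=\mathbf 1^{\sf T}r=\tilde O(n^{1/4})$. Since $\operatorname{tr}AEA'E=e^{\sf T}H(A,A')e$, Lemma 3 gives the first formula in (12). Similarly,

$$\operatorname{tr}AE=\langle A\rangle\mathbf 1^{\sf T}r+d(A)^{\sf T}e=\langle A\rangle\mathbf 1^{\sf T}r+\langle AA_0\rangle+\tilde O(n^{-1/4}).$$

Taking $A=\Omega$ and using Proposition 1(d), we get

$$\mathbf 1^{\sf T}r=\ell\sigma^2-\langle\Omega A_0\rangle+\tilde O(n^{-1/4}). \tag{15}$$

This gives the second formula in (12).

*Proof of (13).* We have $E=\Delta(A_0)+Z$ with $Z=U^*\operatorname{Diag}(r)U$. Let $\mathcal A$ be the subset of $\mathcal G$ on which (7) holds for $u$ and $v$. For $U,U'\in\mathcal A$,

$$|u^*(Z-Z')v|\le\|r-r'\|\,\|Uu\|_\infty+\|r'\|\big(\|Uv\|_\infty+\|U'u\|_\infty\big)\|U-U'\|_F.$$

So $u^*Zv$ is $\tilde O(n^{-3/4})$-Lipschitz on $\mathcal A$. By Lemma 2, it is w.o.p. within $\tilde O(n^{-5/4})$ of its mean.

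Invariance under diagonal unitary matrices shows that $\mathbb EZ$ is diagonal. Exchanging columns $k$ and $l$ preserves Haar measure, so Proposition 1(c) gives

$$|\mathbb EZ_{kk}-\mathbb EZ_{ll}|=\Big|\mathbb E\sum_i(r_i-r_i')|U_{ik}|^2\Big|\le\mathbb E\big[\|r-r'\|\,\|U_k\|_\infty\big]=\tilde O(n^{-5/4}).$$

Thus $\mathbb EZ=\frac1n\mathbb E[\mathbf 1^{\sf T}r]\,I+\tilde O(n^{-5/4})$. Together with (15), this proves (13). Lemma 4 then gives $u^*Ev=\tilde O(n^{-1})$.

*Proof of (14).* On $\mathcal A$, the vector $Ev=U^*DUv$ has norm $\tilde O(n^{-1/2})$. It is also $\tilde O(n^{-1/2})$-Lipschitz, because $\|(D-D')Uv\|\le\|e-e'\|\,\|Uv\|_\infty$. The same holds for $Eu$. Hence $u^*EAEv$ is w.o.p. within $\tilde O(n^{-3/2})$ of its mean.

As before, $\mathbb E[EAE]$ is diagonal. Under the exchange of columns $k$ and $l$,

$$(EAE)_{kk}=U_k^*DA^UDU_k,\qquad (E'AE')_{ll}=U_k^*D'A^{U'}D'U_k.$$

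Replacing $D'$ by $D$ costs $\tilde O(n^{-3/2})$, since $\|(D-D')U_k\|=\tilde O(n^{-1})$. By (11), replacing $A^{U'}$ by $A^U$ then costs at most $K(|E_{kk}|^2+|E_{kl}|^2)=\tilde O(n^{-2})$. Therefore $\mathbb E[EAE]=\mathbb E\langle EAE\rangle I+\tilde O(n^{-3/2})$, and (12) with $A'=I$ concludes. ∎

*Proof of Theorem 1.* Fix a contour around a compact interval of $(0,\infty)$ that contains the spectra of $\check S$, $\hat S_N$ and $\hat C_N$ for all $\rho$. With $V=\hat tYEY^*$, which has norm $\tilde O(n^{-1/2})$, we have on this contour

$$(z-\hat C_N)^{-1}-G=GVG+GVGVG+\tilde O(n^{-3/2}). \tag{16}$$

Apply (13) and (14), extended by linearity, to $u=Y^*G^*a$, $v=Y^*Gb$ and the diagonal matrix $A=\hat tY^*GY$. Note that $\langle A\rangle=\frac1n\operatorname{tr}LG$ and $\hat tYMY^*=L(\mathsf M-\zeta I_N)$. Moreover, $\hat S_N=\check S-\zeta L/n$, so

$$n\big[f(\check S)-f(\hat S_N)\big]=\frac\zeta{2\pi\imath}\oint f(z)LG(z)^2\,dz+\tilde O(n^{-1}).$$

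Integrating (16) against $f$ and adding this identity proves (i), with

$$\xi_N=\operatorname{tr}B\Gamma(A_0),\qquad B=\frac{\hat t}{2\pi\imath}\oint f(z)\,Y^*G(z)ba^*G(z)Y\,dz.$$

Taking the trace of (16) and using (12) proves (3) in the same way.

The matrix $B$ has bounded nuclear norm. Since $\hat tYY^*=L$, it satisfies $\operatorname{tr}BB^*=\operatorname{tr}\mathsf V_f\mathsf V_f^*$ and $\operatorname{tr}B^2=\operatorname{tr}\mathsf V_f^2$. Part (ii) is therefore Lemma 4 applied to $(wB+\bar wB^*)/2$.

For (iii), we have $\xi_N(1)=0$ and

$$\partial_\rho\xi_N=\operatorname{tr}(\partial_\rho B)\Gamma(A_0)+\operatorname{tr}B\,\Gamma(\partial_\rho A_0).$$

Here $\partial_\rho B$ has bounded nuclear norm, and $\partial_\rho A_0$ is admissible and traceless. Lemma 4 bounds the second moments of both terms by $K$. Thus $\mathbb E\sup_\rho|\xi_N|\le\int_{\mathcal R}\mathbb E|\partial_\rho\xi_N|\,d\rho\le K$. Finally, $\|\mathsf B_f\|\le K(1+|\zeta|)$ and $\sup_\rho|\zeta|$ is tight. ∎

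### 3.2. Local comparison and fluctuations of the detector

Inside the spectrum, the bound on $\|E\|$ no longer controls the resolvent expansion. We need a better bound on the blocks of $E$.

**Lemma 5.** *Let $1\le m\le m'\le n$, and let $\mathcal I,\mathcal J$ be deterministic index sets with $|\mathcal I|\le m$ and $|\mathcal J|\le m'$. Then w.o.p.*

$$\|E_{\mathcal I\mathcal J}\|=\tilde O\big(m^{1/4}(m')^{1/2}/n\big).$$

*Proof.* If $m'\sqrt m\ge n$, this follows from $\|E\|=\tilde O(n^{-1/2})$. Assume that $m'\sqrt m<n$. Recall that the unit sphere of $\mathbb C^m$ has a $\frac14$-net of size at most $9^{2m}$, and that the norm of a matrix is at most twice the maximum of its bilinear form over two such nets.

Apply Lemma 2 with $t=\varphi\sqrt m$ to the centered, $1$-Lipschitz functions $U\mapsto x^*Uu$, for unit $x,u$. A union bound over at most $n^m9^{4m}$ choices shows that, w.o.p., every submatrix of $U$ with $m$ rows and with columns in $\mathcal I$ has norm at most $2\varphi\sqrt{m/n}$.

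Hence, for every unit $u$ supported on $\mathcal I$, the $m$ largest coordinates of $Uu$ have total norm at most $2\varphi\sqrt{m/n}$. Each other coordinate is then at most $2\varphi n^{-1/2}$ in modulus. The same holds with $m'$ for unit $v$ supported on $\mathcal J$. Splitting the coordinates accordingly, the entrywise product satisfies

$$\|Uu\circ Uv\|=\tilde O\big(n^{-1/2}+\sqrt{mm'}/n\big)=\tilde O(m^{1/4}n^{-1/2})$$

for all such $u,v$, on a single set $\mathcal A\subset\mathcal G$ of overwhelming probability. For $U,U'\in\mathcal A$,

$$|u^*(E-E')v|\le\|e-e'\|\,\|Uu\circ Uv\|+2\|e'\|_\infty\|U-U'\|_F.$$

So $u^*Ev$ is $\tilde O(m^{1/4}n^{-1/2})$-Lipschitz on $\mathcal A$. Its conditional mean is $\tilde O(n^{-1})$ by Proposition 2. Apply Lemma 2 with $t=\varphi\sqrt{m'}$ and take a union bound over at most $9^{4m'}$ pairs of net points. ∎

*Proof of Theorem 2.* We may assume that $\varepsilon$ is small. Put $t_N=(1-\rho)s_N$. By (8),

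$$V_1:=\hat C_N-\hat S_N=t_NYE_1Y^*,\qquad E_1=\frac{\hat s}{s_N}E+\Big(\frac{\hat s}{s_N}-1\Big)I.$$

By Lemma 1(b), $E_1$ satisfies Lemma 5 and the bound $u^*E_1v=\tilde O(n^{-1})$.

Write $z=\rho+x+\imath\eta$ and $l_k=t_N\Lambda_{kk}$. Define

$$R=|\hat S_N-(\Re z)I_N|+\eta I_N,\qquad Q=t_NY^*R^{-1}Y=\operatorname{Diag}(q_k),\qquad q_k=\frac{l_k}{|l_k-x|+\eta}.$$

We have $q_k\le K/\eta$. If $q_k\ge h\ge2$, then $l_k\ge\eta$, $x\in[l_k/2,3l_k/2]$ and $|l_k-x|\le2x/h$. Lemma 1(c), with $y=x/t_N$ and $\vartheta=2/h$, shows that there are $\tilde O(n/h)$ such indices.

Let $\mathcal I_0=\{k:q_k<2\}$ and, for $j\ge1$, let $\mathcal I_j=\{k:2^j\le q_k<2^{j+1}\}$. Then $|\mathcal I_j|=\tilde O(n2^{-j})$, and only the $O(\log n)$ values of $j$ with $2^j\le K/\eta$ occur. Thus $\operatorname{tr}Q=\tilde O(n)$. By Lemma 5, w.o.p.

$$\|Q^{1/2}E_1Q^{1/2}\|\le\sum_{i\ge j}\tilde O\left(2^{(i+j)/2}\,\frac{(n2^{-i})^{1/4}(n2^{-j})^{1/2}}n\right)=\tilde O\big((n\eta)^{-1/4}\big).$$

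For $\eta\ge N^{-1+\varepsilon}$ and $\varepsilon_0$ small enough, this is at most $1/2$. The matrix $\sqrt{t_N}R^{-1/2}Y$ has Gram matrix $Q$, so its polar decomposition gives

$$\|R^{-1/2}V_1R^{-1/2}\|\le\tfrac12. \tag{17}$$

It follows that $\hat S_N-R/2\preceq\hat C_N\preceq\hat S_N+R/2$. Both functions $\lambda\mapsto\lambda\pm\frac12(|\lambda-\Re z|+\eta)$ are increasing. With $\Re z=\lambda_k(\hat S_N)$, the $k$-th eigenvalues of the two outer matrices are therefore $\lambda_k(\hat S_N)\pm\eta/2$. This proves (4).

For (5), put $G_S=(\hat S_N-z)^{-1}$ and $G_C=(\hat C_N-z)^{-1}$. The singular values of $R^{-1/2}(\hat S_N-z)R^{-1/2}$ are at least $1/\sqrt2$, so (17) gives $\|R^{1/2}G_CR^{1/2}\|\le5$. From $G_C-G_S=-G_SV_1G_S+G_SV_1G_CV_1G_S$, we obtain

$$|a^*(G_C-G_S)b|\le|a^*G_SV_1G_Sb|+5\,\|R^{-1/2}V_1G_S^*a\|\,\|R^{-1/2}V_1G_Sb\|.$$

The matrix $G_S$ is normal and deterministic, so the first term is $\tilde O(n^{-1})\|G_Sa\|\|G_Sb\|$. With $v=\sqrt{t_N}Y^*G_Sb$,

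$$\|R^{-1/2}V_1G_Sb\|^2=\sum_kq_k|(E_1v)_k|^2=\tilde O(n^{-2})\,\|v\|^2\operatorname{tr}Q=\tilde O(n^{-1})\|G_Sb\|^2.$$

The same bound holds for $a$, and (5) follows. ∎

*Proof of Corollary 2.* For the matrices $C_N$ of Section 2.2, $\frac1N\operatorname{tr}\psi_\rho(C_N/\gamma)$ is $O(1/N)$ at $\gamma=1$, and its derivative in $\gamma$ stays away from zero near that point. Hence $\gamma_N=1+O(1/N)$ uniformly in $\rho$. By (4), for every $\varepsilon>0$,

$$\mathcal T_N(\rho)=\lambda_1(W)/\gamma_N+O(N^{-1+\varepsilon})$$

uniformly on $\mathcal R'$, which proves the first claim. With $\lambda_1(W)$ in place of $\mathcal T_N$, the second claim is the Tracy–Widom theorem for complex Wishart matrices (Johansson, 2000; Johnstone, 2001). Taking $\varepsilon<1/3$ transfers it to $\mathcal T_N(\hat\rho_N)$. ∎

### 3.3. Optimality of the rates

We now prove Corollary 1.

(i) In an eigenbasis of $\check S$, the entries of $\mathsf V_f$ are those of $L^{1/2}ba^*L^{1/2}$ multiplied by divided differences of $f$. For $f(x)=x^k$, these divided differences have modulus at least $1/K$. Hence

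$$\operatorname{tr}\mathsf V_f\mathsf V_f^*\ge(a^*La)(b^*Lb)/K^2,$$

which stays away from zero by the law of large numbers. If the $h_N$ existed, Theorem 1(i) would force the conditional characteristic functions in Theorem 1(ii) to tend to $1$ in modulus, in probability. But their product at $w=1$ and $w=\imath$ is $\exp(-\frac12\sigma^2\operatorname{tr}\mathsf V_f\mathsf V_f^*)+o(1)$, a contradiction.

(ii) By (8), Lemma 3 and Proposition 1(a), we have in Euclidean norm

$$\operatorname{diag}\big(X^*(\hat C_N-\check S)X\big)=\hat t\,H(\Lambda,\Lambda)e=\hat t\langle\Lambda\rangle^2d+\tilde O(n^{-1/4}). \tag{18}$$

Each $d_i$ has the law of $g^*A_0g/\|g\|^2$ with $g$ standard Gaussian. By Lindeberg's theorem, $\sqrt n\,d_i/\sigma$ is asymptotically standard normal.

Fix $h>0$, and let $F(U)$ be the Euclidean distance from $d$ to the cube $[-hn^{-1/2},hn^{-1/2}]^n$. The function $F$ is $K$-Lipschitz, and $\mathbb EF^2=\mathbb E(\sqrt n|d_1|-h)_+^2$ stays away from zero. By Lemma 2, $F$ stays away from zero w.o.p.

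Some coordinate of (18) therefore exceeds $\hat t\langle\Lambda\rangle^2hn^{-1/2}$ in modulus. So $\sqrt n\|\hat C_N-\check S\|\ge h/K$, with $K$ independent of $h$. Since $h$ is arbitrary and $\|\check S-\hat S_N\|=\tilde O(n^{-1})$, the claim follows. ∎

## Appendix A. Proofs of Lemmas 3 and 4

*Preliminaries.* Let $y_1^*,\dots,y_n^*$ be the rows of $U$. Each $y_i$ is uniform on the unit sphere. For such a vector $y$, the moment $\mathbb E(yy^*)^{\otimes j}$ is the sum of the $j!$ permutation operators divided by $n(n+1)\cdots(n+j-1)$. In particular,

$$\mathbb E\sum_i(y_i^*Ay_i)(y_i^*By_i)=\frac{\operatorname{tr}A\operatorname{tr}B+\operatorname{tr}AB}{n+1}. \tag{19}$$

For deterministic vectors $p,p',q,q'$ of bounded norm, it follows that w.o.p.

$$\sum_k\overline{(Up)_k}\,(Up')_k\,\overline{(Uq')_k}\,(Uq)_k=\frac{(p^*p')(q'^*q)+(p^*q)(q'^*p')}{n}+\tilde O(n^{-3/2}). \tag{20}$$

Indeed, (19) gives the mean, and the left side is $\tilde O(n^{-1})$-Lipschitz on the set where (7) holds for the four vectors. Lemma 2 then applies.

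*Proof of Lemma 3.* The function $d(A)^{\sf T}d(A')$ has mean $n\varkappa/(n+1)$ by (19), and it is $\tilde O(1)$-Lipschitz where (7) holds. This proves the second formula.

By (7), $\Xi_{ii}=\tilde O(n^{-1/2})$ and $\Xi_{ij}=\tilde O(n^{-1})$ for $i\neq j$. This gives the row bound and $(\Xi\Xi^*)_{ii}=\tilde O(n^{-1})$. It remains to show that

$$(\Xi\Xi^*)_{ij}=\sum_k\Xi_{ik}\overline{\Xi_{jk}}=\tilde O(n^{-3/2})\qquad(i\ne j), \tag{21}$$

since the maximal absolute row sum then gives $\|\Xi\Xi^*\|=\tilde O(n^{-1/2})$.

The terms $k=i,j$ in (21) are $\tilde O(n^{-3/2})$. Let $p,p'$ be the $i$-th columns of $A^U,(A')^U$, and let $q,q'$ be their $j$-th columns, all with coordinates $i$ and $j$ removed. The remaining terms add up to

$$\sum_k\bar p_kp_k'\,\bar q_k'q_k-\frac\varkappa n\big(p^*p'+q'^*q\big)+\frac{(n-2)\varkappa^2}{n^2}. \tag{22}$$

Apply (7) to $A$, $A'$, $AA'$, $A^2$ and $(A')^2$. It shows that $p^*p'$ and $q'^*q$ equal $\varkappa+\tilde O(n^{-1/2})$, while $p^*q$ and $q'^*p'$ are $\tilde O(n^{-1/2})$.

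Now multiply $U$ on the left by an independent Haar unitary matrix acting on the other $n-2$ coordinates. This preserves the law of $U$ and rotates $p,p',q,q'$ simultaneously. Conditionally on the original $U$, (20) applies in dimension $n-2$. It shows that the first sum in (22) is $\varkappa^2/n+\tilde O(n^{-3/2})$ w.o.p. The leading terms of (22) cancel, which proves (21). ∎

*Proof of Lemma 4.* Put $\alpha_i=y_i^*Ay_i$ and $\beta_i=y_i^*By_i$, so that

$$\xi=n\left(\sum_i\alpha_i\beta_i-\frac{\operatorname{tr}AB}{n+1}\right).$$

By (19), $\mathbb E\xi=0$.

*Step 1: concentration estimates.* Let $u,v$ be deterministic unit vectors. Where (7) holds, the vector $\Delta(A)u=U^*\operatorname{Diag}(\alpha)Uu$ has norm and Lipschitz constant $\tilde O(n^{-1/2})$. The second and third moments of $yy^*$ give

$$\mathbb E\Delta(A)=\frac A{n+1},\qquad\mathbb E\|\Delta(A)u\|^2=\frac{\operatorname{tr}A^2+2u^*A^2u}{(n+1)(n+2)}.$$

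By Lemma 2, w.o.p.

$$v^*\Delta(A)u=\tilde O(n^{-1}),\qquad\|\Delta(A)u\|^2=\frac{\langle A^2\rangle}n+\tilde O(n^{-3/2}). \tag{23}$$

Apply (7), (20) and (23) to the eigenvectors of $B$. Since its eigenvalues have bounded absolute sum, we get $\xi=\tilde O(1)$ and

$$\|\beta\|_\infty=\tilde O(n^{-1}),\qquad\|\beta\|^2=\frac{(\operatorname{tr}B)^2+\operatorname{tr}B^2}n+\tilde O(n^{-3/2}). \tag{24}$$

*Step 2: $\xi$ is an eigenfunction of the Laplacian.* Let $Z$ range over an orthonormal basis of the Hermitian matrices. Then $\sum_ZZ^2=nI$ and $\sum_ZZBZ=(\operatorname{tr}B)I$. Let $\partial_Z$ be differentiation along the flow that sends every $y_i$ to $e^{\imath tZ}y_i$, and put $\mathcal L=\sum_Z\partial_Z^2$. Direct computation gives

$$\partial_Z\beta_i=\imath\operatorname{tr}\big(Z[y_iy_i^*,B]\big),\qquad\mathcal L\beta_i=-2n\beta_i+2\operatorname{tr}B,$$

and likewise for $\alpha_i$. Consequently,

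$$\sum_Z\partial_Z\alpha_i\,\partial_Z\beta_i=y_i^*(AB+BA)y_i-2\alpha_i\beta_i.$$

By the product rule and $\sum_i\alpha_i=\operatorname{tr}A=0$,

$$\mathcal L\sum_i\alpha_i\beta_i=-4(n+1)\sum_i\alpha_i\beta_i+4\operatorname{tr}AB.$$

That is, $\mathcal L\xi=-4(n+1)\xi$. The flows preserve Haar measure, so integration by parts gives, for smooth $g$,

$$\mathbb E[\xi g(\xi)]=\mathbb E[\Upsilon g'(\xi)],\qquad\Upsilon=\frac{\sum_Z(\partial_Z\xi)^2}{4(n+1)}=\frac{n^2\big\|[\Delta(B),A]+[\Delta(A),B]\big\|_F^2}{4(n+1)}. \tag{25}$$

*Step 3: $\Upsilon$ is nearly constant.* By (7), (24), Lemma 3 and $\mathbf 1^{\sf T}\beta=\operatorname{tr}B$,

$$\|[\Delta(B),A]\|_F^2=2\sum_i\beta_i^2(A^2)^U_{ii}-2\beta^{\sf T}H(A,A)\beta=\frac{2\varsigma^2}n+\tilde O(n^{-5/4}).$$

By (23),

$$\|[\Delta(A),B]\|_F^2=2\operatorname{tr}B^2\Delta(A)^2-2\operatorname{tr}\big[(B\Delta(A))^2\big]=\frac{2\varsigma^2}n+\tilde O(n^{-3/2}).$$

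Since $B$ has bounded nuclear norm, the cross term is at most $K\|\alpha\|_\infty\|\beta\|_\infty=\tilde O(n^{-3/2})$. Hence $\mathbb E|\Upsilon-\varsigma^2|=\tilde O(n^{-1/4})$.

Taking $g(x)=x$ in (25) gives the variance. Taking $g(x)=e^{\imath tx}$ shows that $\chi(t)=\mathbb Ee^{\imath t\xi}$ satisfies

$$\chi'(t)=-\varsigma^2t\,\chi(t)+|t|\,\tilde O(n^{-1/4}).$$

Integrating from $\chi(0)=1$ completes the proof. ∎
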